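# GARCH tail and functional forecasts for cumulative returns

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper derives the asymptotic form of the prediction distribution of the $h$-period cumulative return of a GARCH(1,1) process, with a possibly asymmetric news impact curve. When the variance is finite and the innovations are Gaussian or Student $t$, one formula gives every tail probability, however small, with a relative error that vanishes as $h$ grows. The formula passes through three regimes: a Gaussian one, a Pareto one, and one in which the tail index increases with the size of the loss. A companion formula holds for the single return $h$ steps ahead. A first application shows when, and at what speed, the Pareto tail of the stationary distribution appears in the forecasts. A second application finds the exact range of risk levels in which Gaussian square-root-of-time scaling is correct for the Value at Risk and for the Expected Shortfall, and the scaling that replaces it beyond this range.

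## 1. Introduction

Risk is usually measured over a holding period. The variable of interest is then the cumulative return $S_h=x_1+\dots+x_h$, and the Value at Risk and the Expected Shortfall are functionals of its prediction distribution. This distribution is unknown for the GARCH(1,1) of Bollerslev (1986) and for its asymmetric version in Glosten et al. (1993). Practice relies on simulation, on moment approximations (Baillie and Bollerslev, 1992; Alexander et al., 2013), or on scaling by $\sqrt h$, which is criticised in Diebold et al. (1998).

Abadir, Luati and Paruolo (2018) obtained exact series for the density of the single return $x_h$ under Gaussian innovations, with a lower bound on $\beta$ when $h\ge3$. Three questions lie beyond those formulae. What is the distribution of $S_h$? What happens with heavy-tailed innovations? How do the finite-horizon tails turn into the tail $cu^{-2\kappa}$ of the stationary distribution (Kesten, 1973; Goldie, 1991; Mikosch and Stărică, 2000)?

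The present paper answers these questions in the limit $h\to\infty$, with no restriction on the risk level. For finite variance and Gaussian or Student $t$ innovations, the main result is
$$
\Pr(S_h>u)\sim \bar\Phi\Big(\frac{u}{\bar\sigma\sqrt h}\Big)+C_2(r)\sum_{k=1}^h(h-k+1)\,q_k(u)\qquad\text{uniformly in }u\ge\sqrt h .
$$
Here $\bar\sigma^2$ is the unconditional variance and $q_k$ is the tail of a product of $k$ independent variables. The argument $r=r(h,u)$ is a saddlepoint, and $C_2$ is an explicit expectation. Below $\sqrt h$ the central limit theorem applies, so the whole axis is covered.

The model for this statement is Nagaev's theorem for i.i.d. sums, see Nagaev (1979). For dependent sequences, the closest earlier results are the following.

- Mikosch and Wintenberger (2013) obtain the Pareto regime for sums of stationary regularly varying sequences, including GARCH(1,1). With finite variance they require $u\ge h^{1/2+\eta}$.
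- Buraczewski et al. (2013) obtain it for sums of stationary affine recursions, when $\sqrt h(\log h)^M\le u\le e^{o(h)}$.
- Buraczewski et al. (2016) study first passage times of perpetuities. Their results describe a single volatility $\sigma_h$ when $h$ is proportional to $\log u$, including the normal window around the critical time.

The first two papers do not reach the transition from the Gaussian to the Pareto regime, nor the end of the Pareto regime. The third does not treat cumulative returns. No earlier result known to the author covers these transitions for $S_h$, or is uniform over all $u$. The proofs build on the telescoping device of Goldie (1991), the change of measure of Bahadur and Rao (1960), and the truncation method of Nagaev (1979).

A first application concerns the stationary distribution. Its Pareto tail is present in the forecast only up to $u\approx e^{\rho h}$, for an explicit rate $\rho$. A second application concerns risk measures. Gaussian scaling gives the correct Value at Risk down to a tail probability of order $h^{1-\kappa}(\log h)^{-\kappa}$, and no further.

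Section 2 sets up the problem and Section 3 gives the main results. Sections 4 and 5 contain the two applications, and Section 6 concludes. All proofs are in the Appendix.

## 2. The prediction distribution

Consider the process
$$
x_t=\sigma_t\varepsilon_t,\qquad \sigma_{t+1}^2=\omega+B_t^2\sigma_t^2,\qquad B_t^2:=\beta+\alpha_+(\varepsilon_t^+)^2+\alpha_-(\varepsilon_t^-)^2, \tag{2.1}
$$
where $\omega,\beta,\alpha_\pm>0$ and the $\varepsilon_t$ are i.i.d. with a symmetric density $f$ of unit variance. The forecast origin is time 0, so $\sigma_1>0$ is a known constant. Results are stated for upper tails. Lower tails follow by interchanging $\alpha_+$ and $\alpha_-$.

Let $\Pi_n:=B_1\cdots B_n$ and $T_n:=\log\Pi_n$, with $\Pi_0=1$. Iterating (2.1) gives
$$
\sigma_t^2=\Pi_{t-1}^2\Big(\sigma_1^2+\omega\sum_{j=1}^{t-1}\Pi_j^{-2}\Big). \tag{2.2}
$$
If $\omega$ were zero, the cumulative return would be $\sigma_1R_h$, where $R_n:=\sum_{t=1}^n\Pi_{t-1}\varepsilon_t$. The return at date $k$ would have tail
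$$
q_k(u):=\Pr(\sigma_1\Pi_{k-1}\varepsilon_k>u).
$$
The building blocks of the results are
$$
U_{1,h}(u):=\sum_{k=1}^hq_k(u),\qquad U_{2,h}(u):=\sum_{k=1}^h(h-k+1)q_k(u).
$$
Put $m(r):=E B_1^r$, $m_+(r):=E(\varepsilon_1^+)^r$, $\Lambda:=\log m$, $\Lambda_+:=\log m_+$ and $r_\infty:=\sup\{r:E|\varepsilon_1|^r<\infty\}$. The next lemma reduces each building block to one integral, whatever the horizon.

**Lemma 2.1 (Integral form).** *For Gaussian or Student $t$ innovations, $i=1,2$ and $0<c<r_\infty$,*
$$
U_{i,h}(u)=\frac1{2\pi\mathrm i}\int_{c-\mathrm i\infty}^{c+\mathrm i\infty}\Big(\frac{\sigma_1}u\Big)^z m_+(z)\sum_{n=0}^{h-1}(h-n)^{i-1}m(z)^n\,\frac{dz}z .
$$
*In the Gaussian case, with $\xi_\pm:=\beta/(2\alpha_\pm)$ and $\Psi$ the Tricomi function,*
$$
m_+(z)=\frac{2^{z/2-1}}{\sqrt\pi}\Gamma\Big(\frac{z+1}2\Big),\qquad m(z)=\frac{\beta^{z/2}}2\sum_\pm\sqrt{\xi_\pm}\,\Psi\Big(\frac12;\frac{z+3}2;\xi_\pm\Big).
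$$

## 3. Main results

**Assumption 3.1.**

a. The density $f$ is positive and continuous, and $\sup_e(1+|e|)^{r+1}f(e)<\infty$ for every $r<r_\infty$.

b. $E\log B_1<0$, and $m(2\kappa)=1$ for some $2\kappa\in(0,r_\infty)$.

For Gaussian and Student $t$ innovations, this assumption is just strict stationarity. The variance is finite if and only if $\kappa>1$, and it then equals $\bar\sigma^2:=\omega/(1-m(2))$. Let $\rho:=\Lambda'(2\kappa)>0$.

Define
$$
\Lambda_h(r):=r\log\sigma_1+(h-1)\Lambda(r)+\Lambda_+(r).
$$
Set $r(h,u):=2\kappa$ if $\log u\le\Lambda_h'(2\kappa)$. Otherwise let $r(h,u)$ solve $\Lambda_h'(r)=\log u$.

For Gaussian and Student $t$ innovations put $I:=[2\kappa,r_\infty)$. For other densities put $I:=[2\kappa,r_1]$, with $r_1\in(2\kappa,r_\infty)$ fixed but arbitrary. A level $u$ is *admissible* if $r(h,u)\in I$. **In the Gaussian and Student $t$ cases every $u>0$ is admissible**, because $\Lambda'$ diverges at $r_\infty$.

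It remains to define the constants. Under $P_r$, let $\varepsilon_1,\varepsilon_2,\dots$ be i.i.d. with density $B^rf/m(r)$, and let $\varepsilon_0$ be independent of them with density $f$. For $r>2\kappa$, put
$$
K_1(r):=E_r\Big(1+\frac\omega{\sigma_1^2}\sum_{j\ge1}\Pi_j^{-2}\Big)^{r/2},\qquad 
K_2(r):=\frac{K_1(r)}{m_+(r)}\,E_r\Big[\Big(\varepsilon_0+\sum_{j\ge1}\frac{\varepsilon_j}{\Pi_j}\Big)^+\Big]^r,
$$
and $C_i(r):=K_i(r)\,(1-1/m(r))^i$.

For $r=2\kappa$, let $\sigma_\infty$ have the stationary law of the volatility and let $R:=\lim R_n$. Put
$$
g_*:=E\big[\sigma_\infty^{2\kappa}-(\sigma_\infty^2-\omega)^\kappa\big],\qquad e_*:=E\big[(R^+)^{2\kappa}-((R-\varepsilon_1)^+)^{2\kappa}\big],
$$
$$
C_1(2\kappa):=\frac{g_*}{\sigma_1^{2\kappa}},\qquad C_2(2\kappa):=\frac{g_*e_*}{\sigma_1^{2\kappa}m_+(2\kappa)} .
$$
All these constants are shown below to be positive and finite. The standard normal density, c.d.f. and tail are written $\varphi$, $\Phi$ and $\bar\Phi$.

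**Theorem 3.2 (Cumulative returns).** *Let Assumption 3.1 hold, write $r=r(h,u)$, and let $h\to\infty$.*

*(a) If $\kappa>1$, then uniformly over admissible $u\ge\sqrt h$,*
$$
\Pr(S_h>u)=(1+o(1))\Big\{\bar\Phi\Big(\frac u{\bar\sigma\sqrt h}\Big)+C_2(r)\,U_{2,h}(u)\Big\}. \tag{3.1}
$$

*(b) If $\kappa\le1$, then for every $\eta>0$, (3.1) holds without the Gaussian term, uniformly over admissible $u\ge h^{1/(2\kappa)+\eta}$.*

**Theorem 3.3 (Single returns).** *Under Assumption 3.1, as $\min(h,u)\to\infty$ with $u$ admissible,*
$$
\Pr(x_h>u)=(1+o(1))\,C_1(r(h,u))\,U_{1,h}(u).
$$

The line of proof is as follows. A large return comes from a burst, in which the volatility grows like a product $\Pi_k$.

- If $r(h,u)$ stays above $2\kappa$, the burst needs the whole forecast window. Its two ends can be separated from its middle, and they produce $K_1$ and $K_2/K_1$.
- If $r(h,u)$ is close to $2\kappa$, the burst can be placed anywhere in the window. A double telescoping sum counts the $h-k+1$ positions of a burst of length $k$.
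- For very long windows, bursts compete with Gaussian fluctuations. A block decomposition separates the two.

The next corollary gives closed forms. Let
$$
c_1:=\frac{g_*m_+(2\kappa)}{2\kappa\rho},\quad c_2:=\frac{g_*e_*}{2\kappa\rho},\quad \tau_u:=\Big(\frac{\Lambda''(2\kappa)\log u}{\rho^3}\Big)^{1/2},\quad y:=\frac{h-\rho^{-1}\log u}{\tau_u}.
$$

**Corollary 3.4 (Closed forms).** *Let $\min(h,u)\to\infty$ with $u$ admissible, and let $r=r(h,u)$.*

*(a) If $y$ is bounded below, then*
$$
C_1(r)U_{1,h}(u)\sim c_1\Phi(y)\,u^{-2\kappa},\qquad C_2(r)U_{2,h}(u)\sim c_2\,\tau_u\{y\Phi(y)+\varphi(y)\}\,u^{-2\kappa}.
$$
*In particular, $C_2(r)U_{2,h}(u)\sim c_2hu^{-2\kappa}$ when $\log u=o(h)$.*

*(b) If $r\ge2\kappa+\delta$ for some $\delta>0$, then for $i=1,2$,*
$$
C_i(r)U_{i,h}(u)\sim K_i(r)\,\frac{e^{\Lambda_h(r)}u^{-r}}{r\sqrt{2\pi h\Lambda''(r)}} .
$$

## 4. Stationary distribution

The stationary tail is $c_1u^{-2\kappa}$. By Theorem 3.3 and Corollary 3.4(a), the forecast of $x_h$ carries the fraction $\Phi(y)$ of it. The Pareto tail therefore reaches the level $u$ at horizon $\rho^{-1}\log u$, within a window of width $\tau_u$.

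Equivalently, at horizon $h$ the Pareto regime ends at probabilities of exponential order $e^{-2\kappa\rho h}$. Before that point the current volatility is irrelevant, since $c_1$ and $c_2$ do not depend on $\sigma_1$. Beyond it the exponent $r(h,u)$ increases towards $r_\infty$, and the current volatility enters through the factor $\sigma_1^rK_1(r)$.

In the Pareto regime, the tail of $S_h$ is $c_2/c_1$ times the sum of $h$ stationary one-period tails. This ratio can be large.

**Example 4.1.** Take Gaussian innovations, $\alpha_\pm=\alpha$ and $(\alpha+\beta)^2+2\alpha^2=1$, so that $\kappa=2$. Expanding the fourth power in $e_*$ and using $ER^2=1/(1-\alpha-\beta)$, one finds
$$
g_*=2\omega\bar\sigma^2-\omega^2,\qquad \frac{c_2}{c_1}=1+\frac{2(\beta+3\alpha)}{1-\alpha-\beta}.
$$
For $\alpha=0.1$ and $\beta\approx0.89$, the ratio is about 238. Scaling the stationary one-period quantile by $h^{1/(2\kappa)}$, as is correct for independent Pareto returns, then understates the quantile of $S_h$ in this regime by a factor of about $3.9$.

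## 5. Value at Risk and Expected Shortfall

Let $\kappa>1$. Define $Q_{h,p}$ by $\Pr(S_h<-Q_{h,p})=p$, and let $ES_{h,p}:=-E(S_h\mid S_h<-Q_{h,p})$. In this section $c_2$ is computed with $\alpha_+$ and $\alpha_-$ interchanged. Put
$$
Q^N:=\bar\sigma\sqrt h\;\bar\Phi^{-1}(p),\qquad Q^P:=\Big(\frac{c_2h}p\Big)^{1/(2\kappa)},\qquad p_h:=\frac{c_2\,h^{1-\kappa}}{\{2\bar\sigma^2(\kappa-1)\log h\}^{\kappa}} .
$$
The first quantity is the Gaussian square-root-of-time forecast.

**Corollary 5.1 (Risk measures).** *Let Assumption 3.1 hold with $\kappa>1$. Let $h\to\infty$ and $p\to0$ with $\log(1/p)=o(h)$. Then*
$$
Q_{h,p}\sim\max(Q^N,Q^P),\qquad ES_{h,p}\sim Q_{h,p}\Big\{1+\frac{(Q^P/Q_{h,p})^{2\kappa}}{2\kappa-1}\Big\}.
$$
*Consequently $Q_{h,p}/Q^N\to1$ if and only if $\liminf p/p_h\ge1$, and $ES_{h,p}/Q^N\to1$ if and only if $p/p_h\to\infty$.*

The Gaussian Expected Shortfall is asymptotic to $Q^N$ as $p\to0$. Hence the Gaussian approximation fails for the Expected Shortfall before it fails for the Value at Risk.

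Corollary 3.4(b) describes still smaller probabilities. If $p=e^{-\vartheta h}$, where $\vartheta=r\Lambda'(r)-\Lambda(r)$ for some $r$ in the interior of $I$, then $h^{-1}\log Q_{h,p}\to\Lambda'(r)$. Table 1 summarises the three regimes.

**Table 1.** Value at Risk of the cumulative return as $h\to\infty$.

| Tail probability | Tail of $S_h$ | $Q_{h,p}$ |
|---|---|---|
| $p\ge p_h$ | Gaussian | $\bar\sigma\sqrt h\,\bar\Phi^{-1}(p)$ |
| $p\le p_h$ and $\log(1/p)=o(h)$ | Pareto, index $2\kappa$ | $(c_2h/p)^{1/(2\kappa)}$ |
| $p=e^{-\vartheta h}$, $\vartheta>2\kappa\rho$ | index $r>2\kappa$ | $\exp\{h\Lambda'(r)+o(h)\}$ |

For the S&P 500 estimates used by Abadir et al. (2018), $\alpha=0.131007$ and $\beta=0.845708$, one has $m(4)\approx0.988$ and $m(6)\approx1.050$. Thus $2<\kappa<3$, and $p_h$ decays at a rate between $h^{-1}$ and $h^{-2}$.

## 6. Conclusions

For a finite-variance GARCH(1,1) with Gaussian or Student $t$ innovations, the long-horizon prediction distribution of the cumulative return is determined at all risk levels, up to a factor tending to one. The result joins the central limit theorem, the stationary Pareto tail and the lighter finite-horizon tails in one formula.

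The results are limits in $h$, and no error bound is given for a fixed short horizon. When the variance is infinite, levels below $h^{1/(2\kappa)+\eta}$ are not treated. Non-stationary and higher-order models remain to be studied.

## Appendix A. Proofs

Six lemmas precede the proofs of the theorems. Throughout, $X_1:=x_h$, $X_2:=S_h$ and
$$
r_0:=2\kappa,\qquad \ell:=\log u,\qquad \tau^2:=\Lambda''(r),\qquad b:=m(r)^{1/r}.
$$
The letters $c$ and $C$ denote positive constants that do not depend on $h$, $u$ or $r$. When $r<1$, Minkowski's inequality is replaced by subadditivity of $E|\cdot|^r$. This changes only constants, because $r$ then stays in a compact set.

For $0<s<r_0$ one has $m(s)<1$, and hence
$$
\sup_tE\sigma_t^s<\infty,\qquad \sup_nE|R_n|^s<\infty,\qquad E|S_n|^s\le Cn^{s\vee1}. \tag{A.1}
$$

Let $d=d(r)$ be a small constant multiple of $\sqrt r$ in the Gaussian case, of $\nu-r$ in the Student $t_\nu$ case, and of $1$ otherwise.

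**Lemma A.1 (Local limit theorem).** *Uniformly in $r\in[\kappa,r_0]\cup I$, one has $\tau\asymp1/d$ and*
$$
F(r\pm d)-F(r)\mp dF'(r)\le C\qquad\text{for }F=\Lambda,\ \Lambda_+ . \tag{A.2}
$$
*For $n\ge3$, $T_n$ has under $P_r$ a density $p_{n,r}\le C/(\tau\sqrt n)$, and*
$$
\sup_z\big|\tau\sqrt n\,p_{n,r}(n\Lambda'(r)+z\tau\sqrt n)-\varphi(z)\big|\to0\qquad\text{as }n\to\infty .
$$

*Proof.* Let $\bar\alpha:=\max\alpha_\pm$. In the Gaussian case, substituting $\xi_\pm+e^2/2$ for the variable of integration on each half-line gives
$$
\Lambda(r)=\tfrac r2\log(2\bar\alpha)+\log\Gamma\big(\tfrac{r+1}2\big)+O(1).
$$
The same holds for $\Lambda_+$ with $\bar\alpha$ replaced by 1. In the Student case both functions equal $-\log(\nu-r)+O(1)$. In all cases the second differences with step $d$ are bounded, so convexity gives (A.2).

Let $f_r:=B^rf/m(r)$. One has $(1+|e|)f_r(e)\le Cd$. This follows from Stirling's formula in the Gaussian case, from $m(r)\asymp1/d$ in the Student case, and from Assumption 3.1a otherwise. Also $f_r\le C$ on $[-1,1]$, because $m(r)\ge c\max_{|e|\le1}B(e)^r$.

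The reciprocal of $|(\log B)'(e)|$ is at most $C(1+|e|)^2/|e|$. Changing variables on each half-line, the density of $\xi:=d\,(\log B_1-\Lambda'(r))$ raised to the power $3/2$ has integral at most
$$
Cd^{-1/2}E_r\big[f_r(\varepsilon_1)(1+|\varepsilon_1|)^2/|\varepsilon_1|\big]^{1/2}\le CE_r(1+1/|\varepsilon_1|)^{1/2}\le C,
$$
where the powers are taken inside the expectations. By (A.2), $E_re^{|\xi|}\le C$. Hence the variance of $\xi$ lies between two positive constants.

By the Hausdorff–Young inequality, the characteristic function of $\xi$ is bounded in $L^3$. Its modulus is also bounded away from 1 on $|t|\ge\eta$, for each $\eta>0$. Indeed, within any fixed interval, the set where $\cos(tx-\vartheta)>1-\epsilon$ has Lebesgue measure $O(\sqrt\epsilon)$, uniformly in $\vartheta$ and $|t|\ge\eta$, and so it has small probability by Hölder's inequality. The usual proof of the local limit theorem by Fourier inversion therefore applies uniformly in $r$. ∎

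The proof shows that $r\le Cb^2$, $\tau\le Cb^r$ and $r\tau\ge c$ on $I$. Since $\Pr(T_n>x)=m(r)^ne^{-rx}\int_0^\infty e^{-rt}p_{n,r}(x+t)\,dt$, one also has, uniformly in $x\in\mathbb R$ and $r\in I$,
$$
\Pr(T_n>x)=\frac{m(r)^ne^{-rx}}{r\tau\sqrt n}\Big\{\varphi\Big(\frac{x-n\Lambda'(r)}{\tau\sqrt n}\Big)+o(1)\Big\}. \tag{A.3}
$$

Let $K_{i,k}$ be defined as $K_i$, with the sums restricted to $j\le k$.

**Lemma A.2 (Constants).** *Fix $\delta>0$. There are numbers $a_1,a_2$ such that $\log K_{i,k}(r)=a_i\sqrt r+O(1)$, uniformly in $1\le k\le\infty$ and in $r\in I$ with $r\ge r_0+\delta$. On the same range, $K_{i,k}/K_i\to1$ uniformly as $k\to\infty$.*

*Proof.* On this range $b$ is bounded away from 1. Let $Y_k:=\varepsilon_0+\sum_{j\le k}\varepsilon_j/\Pi_j$. Under $P_r$,
$$
\|1/\Pi_j\|_r=b^{-j},\qquad \|\varepsilon_j/\Pi_j\|_r=b^{-j}\|\varepsilon_0\|_r . \tag{A.4}
$$

Suppose first that $r$ is bounded. Then (A.4) gives $K_{i,k}\le C$, and clearly $K_{1,k}\ge1$. Since $|\varepsilon_j/\Pi_j|\le C/\Pi_{j-1}$, there is a constant $A$ with $P_r(|Y_k-\varepsilon_0|\le A)\ge1/2$. Moreover
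$$
E((\varepsilon_0-A)^+)^r\ge2^{-r}E[\varepsilon_0^r;\varepsilon_0>2A]\ge c\,m_+(r),
$$
because the law tilted by $(\varepsilon_0^+)^r$ is stochastically increasing in $r$. Thus $K_{2,k}\ge c$.

It remains to treat the Gaussian case with $r\to\infty$, where $b^2\asymp r$. Minkowski's inequality in $L^{r/2}$ gives $K_{1,k}\le(1+C/r)^{r/2}\le C$, so $a_1=0$. By (A.4), $\|Y_k-Y_1\|_r\le C\|\varepsilon_0\|_r/r$, so it suffices to estimate $E_r(Y_1^+)^r$.

Relative to its value at $\sqrt r$, the function $x^r\varphi(x)$ is at most $e^{-(x-\sqrt r)^2/2}$ for $x>0$, and at least $e^{-1}$ on $[\sqrt r,\sqrt r+1]$. Hence, for bounded $v$,
$$
E((v+\varepsilon_0)^+)^r=e^{-v^2/2}\int_0^\infty x^r\varphi(x)e^{vx}dx\asymp m_+(r)e^{v\sqrt r}.
$$
Apply this to the bounded variable $v=\varepsilon_1/B_1$. Let $a_2:=\bar\alpha^{-1/2}$ if $\alpha_+\ge\alpha_-$, and $a_2:=-\bar\alpha^{-1/2}$ otherwise.

If $\varepsilon_1$ has the sign of $a_2$ and $|\varepsilon_1|\ge c\sqrt r$, then $v=a_2+O(1/r)$. For small $c$, the event $|\varepsilon_1|<c\sqrt r$ has $P_r$-probability exponentially small in $r$. So does the opposite sign if $\alpha_+\ne\alpha_-$. If $\alpha_+=\alpha_-$, the opposite sign has probability $1/2$ and gives $v\le a_2$. Therefore $E_re^{v\sqrt r}\asymp e^{a_2\sqrt r}$, which proves the first claim.

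The first claim and (A.4) give $K_{i,k}/K_i=(1+O(b^{-k}))^r$ for $r\ge1$. This tends to 1 uniformly, since $r\le Cb^2$. ∎

**Lemma A.3 (Saddlepoint regime).** *Let $h\to\infty$ with $r=r(h,u)\in I$ and $r\ge r_0+\delta$. Put $\Theta:=e^{\Lambda_h(r)}u^{-r}/(r\tau\sqrt{2\pi h})$. Then, uniformly,*
$$
\Pr(X_i>u)\sim K_i(r)\,\Theta,\qquad U_{i,h}(u)\sim(1-1/m(r))^{-i}\,\Theta .
$$

*Proof.* Let $k:=\lceil h^{1/3}\rceil$ and $n:=h-2k-1$. Define
$$
\sigma_t^*:=\sigma_{k+1}\Pi_{t-1}/\Pi_k,\qquad X_1^*:=\sigma_h^*\varepsilon_h,\qquad X_2^*:=\sum_{t=h-k}^h\sigma_t^*\varepsilon_t .
$$
By (2.2), $\|\sigma_t\|_r\le Cb^{t-1}$, and $\|\sigma_t-\sigma^*_t\|_r\le Cb^{t-1-k}$ for $t>k$. Hence
$$
E|X_i-X_i^*|^r\le(Cb^{-k})^re^{\Lambda_h(r)}. \tag{A.5}
$$

One can write $X_i^*=B_{k+1}\cdots B_{h-k-1}\,G$, where $G$ depends only on the first $k$ and the last $k+1$ innovations. Tilting, and reversing the order of the last innovations, gives
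$$
E(G^+)^r=K_{i,k}(r)\,e^{\Lambda_{2k+1}(r)}.
$$
Let $\hat P$ be the law tilted by $(G^+)^r$. Apply this identity at $r$ and $r\pm d$, with the constant in $d$ small enough that $r-d\ge r_0+\delta/2$. By (A.2) and Lemma A.2,
$$
\log\hat E\exp\{\pm d(\log G-\Lambda_{2k+1}'(r))\}\le Ck .
$$
Since $k=o(\sqrt n)$ and $\tau\asymp1/d$, the ratio $(\log G-\Lambda'_{2k+1}(r))/(\tau\sqrt n)$ tends to 0 in $\hat P$-probability.

Now $\ell=n\Lambda'(r)+\Lambda_{2k+1}'(r)$. Conditioning on $G$ and using (A.3), one finds for $|w|\le1/r$
$$
\Pr(X_i^*>ue^w)\sim e^{-rw}K_{i,k}(r)\Theta\sim e^{-rw}K_i(r)\Theta .
$$
For fixed $\eta>0$, Markov's inequality, (A.5), Lemma A.2 and the bounds $r\le Cb^2$, $\tau\le Cb^r$ give
$$
\Pr(|X_i-X_i^*|>\eta u/r)\le C\sqrt h\,(Cb^{3-k}/\eta)^r\,K_i(r)\Theta=o(K_i(r)\Theta).
$$
Take $e^w=1\pm\eta/r$ and let $\eta\to0$. This proves the first claim.

For the second claim, condition on the last innovation in $q_{h-j}$ and apply (A.3) and (A.2). This gives $q_h\sim\Theta$, and $q_{h-j}\le Cm(r)^{-j}\Theta$ for $j\le h/2$. It also gives $q_{h-j}\sim m(r)^{-j}\Theta$ for fixed $j$ when $r$ stays away from $r_\infty$. If instead $r\to r_\infty$, then $m(r)\to\infty$ and only $j=0$ matters. For $j>h/2$, Markov's inequality gives $q_{h-j}\le m(r)^{-j}e^{\Lambda_h(r)}u^{-r}$, and these terms are negligible in total. Summing with weights $(j+1)^{i-1}$ completes the proof. ∎

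The next two lemmas concern sequences with $\min(h,u)\to\infty$ and a tilt $r$ of one of two types.

- *Type I:* $r=r_0$ and $\ell/\rho\le h+O(\sqrt h)$.
- *Type II:* $r=r(h,u)>r_0$ and $r\to r_0$.

Put $w_n:=(h-n)^{i-1}$, $n_*:=\ell/\Lambda'(r)$ and
$$
D_i:=u^{-r}\sum_{n=3}^{h-1}w_n\,\frac{m(r)^n}{\tau\sqrt n}\,\varphi\Big(\frac{\ell-n\Lambda'(r)}{\tau\sqrt n}\Big).
$$
For type II one has $n_*=h+O(1)$. Fix $\theta:=\min(1,r_0/4)$ and $0<\delta<\min(\theta,r_\infty-r_0)$.

**Lemma A.4 (Weighted renewal sums).** *Let $F$ be measurable with $|F(x)|\le Ce^{r_0x-\delta|x|}$, and let $\hat F:=\int e^{-r_0x}F(x)\,dx$. Along a sequence of either type,*
$$
\sum_{n=0}^{h-1}w_nEF(T_n-\ell)=(\hat F+o(1))D_i .
$$
*Moreover $D_i\ge cu^{-r}$ and $D_1=o(D_2)$. For each fixed $J$, $\sum_{h-J\le n<h}E|F(T_n-\ell)|=o(D_1)$.*

*Proof.* For $n\ge3$ one has $EF(T_n-\ell)=m(r)^nu^{-r}A_n$, where
$$
A_n:=\int e^{-rx}F(x)\,p_{n,r}(\ell+x)\,dx .
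$$
Changing the tilt from $r$ to $r\pm c/\sqrt n$ in Lemma A.1 gives $p_{n,r}(x)\le Cn^{-1/2}\exp(-c|x-n\Lambda'(r)|/\sqrt n)$. For $c$ small relative to $\delta$, it follows that
$$
|A_n|\le Cn^{-1/2}\exp(-c|n-n_*|/\sqrt n). \tag{A.6}
$$
In a window $|n-n_*|\le K\sqrt{n_*}$, Lemma A.1 and dominated convergence give, uniformly,
$$
A_n=(\hat F+o(1))\,\frac1{\tau\sqrt n}\,\varphi\Big(\frac{\ell-n\Lambda'(r)}{\tau\sqrt n}\Big).
$$

Let $H:=\{(h-n_*)^++\sqrt{n_*}\}^{i-1}$, so that $w_n\le H(1+|n-n_*|/\sqrt{n_*})$. Let $N$ be the set of $n$ with $\sqrt{n_*}\le\min(h,n_*)-n\le2\sqrt{n_*}$. On $N$ one has $w_n\ge H$, and the argument of $\varphi$ is bounded. Hence
$$
D_i\ge cHu^{-r}\min_{n\in N}m(r)^n\ge cHu^{-r}.
$$

For $K>3$, every $n<h$ outside the window satisfies $m(r)^n\le\min_{n'\in N}m(r)^{n'}$. For type I this is because $m(r)=1$. For type II it is because such $n$ lie to the left of $N$. By (A.6), these $n$ contribute at most $\epsilon_KD_i$, with $\epsilon_K\to0$ as $K\to\infty$. The same holds for their contribution to $D_i$. The terms $n\le2$ are $O(h^{i-1}u^{-r_0-\delta})=o(D_i)$, since $H\ge ch^{i-1}/\ell$. This proves the first claim.

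Finally, by (A.6), the last $J$ terms for $i=1$ are $O(m(r)^hu^{-r}h^{-1/2})$, and so are the last $J$ terms of $D_1$. For type I this is $o(D_1)$, because $D_1\ge cu^{-r}$. For type II,
$$
D_1\ge c\,m(r)^hu^{-r}h^{-1/2}\sum_{1\le j\le\sqrt h}m(r)^{-j},
$$
and the sum diverges because $m(r)\to1$. So the last $J$ terms are again $o(D_1)$. Since $J$ is arbitrary, $D_1=o(D_2)$. ∎

Apply Lemma A.4 to $F(x)=\Pr(\sigma_1e^x\varepsilon_1>1)$. This gives
$$
U_{i,h}(u)\sim\sigma_1^{r_0}m_+(r_0)D_i/r_0 . \tag{A.7}
$$
For type I, $D_i$ is a Riemann sum. With $y$ and $\tau_u$ as in Section 3,
$$
D_1\sim\rho^{-1}u^{-r_0}\Phi(y),\qquad D_2\sim\rho^{-1}u^{-r_0}\tau_u\{y\Phi(y)+\varphi(y)\}. \tag{A.8}
$$

**Lemma A.5 (Pareto regime and its boundary).** *The constants $g_*$ and $e_*$ are positive and finite. There is $\chi\in(0,1/2]$ such that $\Pr(X_i>u)\sim C_i(r_0)U_{i,h}(u)$ along any sequence of type I or II, provided $h\le u^\chi$ when $i=2$.*

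*Proof.* Let $\psi$ be smooth, equal to 0 on $(-\infty,1/2]$ and to 1 on $[2,\infty)$. For $s=r_0\pm\delta$, real $w,x,x'$ and $0\le v'\le v$, one has
$$
|\psi(x+x')-\psi(x')|\le C|x|^\theta(|x|+|x'|)^{s-\theta}, \tag{A.9}
$$
$$
|\psi(w+x+x')-\psi(w+x')-\psi(x+x')+\psi(x')|\le C|wx|^\theta(|w|+|x|+|x'|)^{s-2\theta}, \tag{A.10}
$$
$$
|\psi(vx)-\psi(v'x)-\psi(vx')+\psi(v'x')|\le C\{(v-v')|x-x'|\}^\theta\{v(|x|+|x'|)\}^{s-\theta}. \tag{A.11}
$$
Indeed, each left-hand side vanishes unless the last bracket is at least $1/2$. The remaining factors come from the boundedness of $\psi$, $\psi'$, $\psi''$ and $x\psi''(x)$. Note that $s-\theta<r_0$, so (A.1) applies to moments of order $s-\theta$.

Put $\sigma'_1:=0$ and $\sigma'_{j+1}:=B_j\sigma_j=(\sigma_{j+1}^2-\omega)^{1/2}$. Then $0\le\sigma_j-\sigma_j'\le C$. Let $c_\psi:=\int_0^\infty\psi(t)t^{-r_0-1}dt$.

*Single returns.* Telescoping gives
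$$
E\psi(x_h/u)=\sum_{j=0}^{h-1}EF_j(T_{h-1-j}-\ell),\qquad F_j(x):=E[\psi(e^x\sigma_{j+1}\varepsilon)-\psi(e^x\sigma_{j+1}'\varepsilon)],
$$
where $\varepsilon$ is an independent innovation. By (A.9) and (A.1), $|F_j(x)|\le Ce^{r_0x-\delta|x|}$ uniformly in $j$. As $j\to\infty$, $F_j$ converges pointwise to the function $F$ built from the stationary volatility. The same bound justifies Fubini's theorem, which gives $g_*<\infty$ and $\hat F=c_\psi g_*m_+(r_0)$.

Apply Lemma A.4 to $F$ and to $\sup_{j\ge J}|F_j-F|$. The terms with $j<J$ are $o(D_1)$. Letting $J\to\infty$, one finds
$$
E\psi(x_h/u)=(c_\psi g_*m_+(r_0)+o(1))D_1 .
$$

*Cumulative returns.* Let $\tilde R_j$ be $R_{h-j}$ computed from $\varepsilon_{j+1},\dots,\varepsilon_h$. It is independent of $(S_j,\sigma_{j+1})$, and $S_{j-1}+\sigma_j\tilde R_{j-1}=S_j+\sigma_{j+1}'\tilde R_j$. Hence, with $S_0=0$,
$$
E\psi(S_h/u)=\sum_{j=0}^{h-1}E\Big[\psi\Big(\frac{S_j+\sigma_{j+1}\tilde R_j}u\Big)-\psi\Big(\frac{S_j+\sigma_{j+1}'\tilde R_j}u\Big)\Big].
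$$
By (A.10) with $s=r_0+\delta$, deleting $S_j$ from the $j$-th term changes it by at most
$$
Cu^{-s}E\big[|S_j|^{s-\theta}|\tilde R_j|^\theta+|S_j|^\theta\sigma_{j+1}^{s-2\theta}|\tilde R_j|^{s-\theta}\big].
$$
By independence, Hölder's inequality and (A.1), the total change is $O(h^Cu^{-r_0-\delta})$. This is $o(D_2)$ when $h\le u^\chi$ and $\chi$ is small.

Next put $R_k':=R_k-\varepsilon_1$, which is distributed as an independent product $B\,R_{k-1}$. Telescoping a second time, the sum without the $S_j$ equals
$$
\sum_{j\ge0,\ k\ge1,\ j+k\le h}EF_{j,k}(T_{h-j-k}-\ell),
$$
$$
F_{j,k}(x):=E\big[\psi(e^x\sigma_{j+1}R_k)-\psi(e^x\sigma_{j+1}'R_k)-\psi(e^x\sigma_{j+1}R_k')+\psi(e^x\sigma_{j+1}'R_k')\big].
$$
In this expectation the volatilities are independent of $(R_k,R_k')$.

By (A.11), (A.1) and $E|\varepsilon_1|^s<\infty$, one has $|F_{j,k}(x)|\le Ce^{r_0x-\delta|x|}$ uniformly in $j,k$. As $\min(j,k)\to\infty$, $F_{j,k}$ converges pointwise to a function $F$. Fubini's theorem shows that $e_*$ is finite and that $\hat F=c_\psi g_*e_*$.

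Exactly $h-n$ pairs $(j,k)$ satisfy $h-j-k=n$, and at most $2J$ of them have $\min(j,k)<J$. The latter pairs contribute $O(JD_1)=o(D_2)$. Lemma A.4 therefore gives, as before,
$$
E\psi(S_h/u)=(c_\psi g_*e_*+o(1))D_2 .
$$

*Positivity and conclusion.* Clearly $g_*>0$. The variable $R$ solves an affine recursion with multiplier $B_1$, and $\Pr(R>u)\sim e_*u^{-r_0}/(r_0\rho)$ by Theorem 4.1 of Goldie (1991). This constant is positive whenever the law of $R$ is unbounded above (Guivarc'h and Le Page, 2015; Buraczewski and Damek, 2017). That is the case here. Since $\beta<1$, a large $\varepsilon_1$ followed by a long run of small positive innovations makes $R$ large with positive probability.

Finally, let $\psi$ approach the indicator of $(1,\infty)$ from above and from below, so that $c_\psi\to1/r_0$. Comparison with (A.7) proves the lemma. ∎

**Lemma A.6 (Long horizons).** *Let $h\to\infty$ with $h\ge u^\chi$, and let $u$ be in the range of Theorem 3.2. Then*
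$$
\Pr(S_h>u)\sim\Xi(u):=\bar\Phi\big(u/(\bar\sigma\sqrt h)\big)+c_2hu^{-r_0},
$$
*where the Gaussian term is omitted if $\kappa\le1$.*

*Proof.* There is $\eta_0>0$ with $hu^{-r_0}\le u^{-\eta_0}$. If $\kappa>1$, take $\eta_0=r_0-2$. Fix $\eta\in(0,1/2)$. Let $\gamma\le\chi/2$ satisfy $(1+r_0)\gamma<\eta_0/4$; it is reduced further below. Put
$$
\zeta:=\frac\gamma{4(1+r_0)},\qquad s:=r_0-\zeta,\qquad L:=u^{1-\zeta},\qquad M:=\lfloor u^\gamma\rfloor .
$$
Take $\gamma$ small enough that $s>0$, and $s>2$ if $\kappa>1$. Note that $L^{-s}\le u^{-r_0+\gamma/4}$.

*Step 1: independent blocks.* Divide $\{1,\dots,h\}$ into $n\le Chu^{-\gamma}$ consecutive blocks of length $M$ or $M+1$. Let $Z_j$ be the return over block $j$ when the volatility is reset to $\sigma_1$ at the first date of the block. The $Z_j$ are independent, and centred if $s\ge1$. By Lemma A.5, (A.7) and (A.8), for every fixed $a>0$,
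$$
\sum_j\Pr(Z_j>au)\sim c_2h(au)^{-r_0}. \tag{A.12}
$$

Let $\Delta_j$ be the true return over block $j$ minus $Z_j$. Two squared volatilities driven by the same innovations differ by their initial difference times a product of the $B_t^2$. Since $m(s)<1$, it follows that $E|\Delta_j|^s\le C$. The claim is that
$$
\Pr\Big(\Big|\sum_j\Delta_j\Big|>L\Big)=o(hu^{-r_0}). \tag{A.13}
$$
Note that $nL^{-s}=o(hu^{-r_0})$. If $\kappa\le1$, then $E|\sum\Delta_j|^s\le Cn$, by subadditivity for $s<1$ and by the von Bahr–Esseen inequality for martingale differences for $1\le s<2$. This gives (A.13).

If $\kappa>1$, replace the true volatility in $\Delta_j$ by the one reset at the start of block $j-1$, for $j\ge2$. The total change has $L^s$ norm at most $Ch\,m(s)^{M/s}$, which is smaller than any negative power of $u$. The modified variables are centred. They are independent along even indices and along odd indices.

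The Fuk–Nagaev inequality (Nagaev, 1979, Corollary 1.8) states that independent centred variables $\xi_j$ satisfy, for $s\ge2$,
$$
\Pr\Big(\Big|\sum\xi_j\Big|>x\Big)\le C_s x^{-s}\sum E|\xi_j|^s+2\exp\Big(-c_sx^2\Big/\sum E\xi_j^2\Big).
$$
Since $L^2/n\ge cu^{\gamma/2}$, (A.13) follows. It therefore suffices to estimate $\Pr(\sum Z_j>v)$ for $v=u\pm L$.

*Step 2: truncation.* Let $Z_j':=Z_j1\{|Z_j|\le L\}$, $Z':=\sum Z'_j$ and $Z'_{-j}:=Z'-Z_j'$. By (A.1),
$$
\varpi:=L^{-s}\sum_jE|Z_j|^s\le Chu^{-r_0+(1+r_0)\gamma}.
$$
Thus $\varpi\le Cu^{-3\eta_0/4}$ and $\varpi^2=o(hu^{-r_0})$. Separating the event that at least two blocks are truncated gives
$$
\Pr\Big(\sum Z_j>v\Big)=\Pr(Z'>v)+\sum_jE\Big[1\{|Z_j|>L\}\big(1\{Z_j+Z'_{-j}>v\}-1\{Z'_{-j}>v\}\big)\Big]+O(\varpi^2). \tag{A.14}
$$
Also $\sum|EZ_j'|\le L\varpi$. If $\kappa\le1$, then $\operatorname{Var}Z'\le L^2\varpi$. If $\kappa>1$, then
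$$
\operatorname{Var}Z'=\bar\sigma^2h+O(n+L^2\varpi)=\bar\sigma^2h\,(1+O(u^{-c})).
$$

*Step 3: the first term of (A.14).* Feller (1943) proved the following. If independent centred summands are bounded by $\lambda$ times the standard deviation of their sum, the tail of the standardised sum at $x\ge0$ is $(1+o(1))\bar\Phi(x)$ whenever $\lambda(1+x^3)\to0$.

If $\kappa>1$ and $u^2\le h\ell^2$, this applies with $\lambda\le Cu^{-\zeta}\ell$ and $x\le C\ell$. It gives $\Pr(Z'>v)\sim\bar\Phi(u/(\bar\sigma\sqrt h))$. In the other cases, Bernstein's inequality shows that $\Pr(Z'>v)$ is smaller than any negative power of $u$, and so is the Gaussian term when it is present.

*Step 4: the second term of (A.14).* If $\kappa>1$, choose $c'>0$ so small that $u^2\le c'h\ell$ implies $\bar\Phi(u/(\bar\sigma\sqrt h))\ge u^{-\eta_0/2}$ for large $u$. In that zone the second term is $O(\varpi)$. Both it and $hu^{-r_0}$ are then negligible relative to the Gaussian term.

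Outside that zone, and always if $\kappa\le1$, Bernstein's inequality gives
$$
\max_j\Pr(|Z'_{-j}|>\eta u/2)\le Cu^{-c''},
$$
where $c''>0$ depends on $\eta$ but not on $\gamma$. Reduce $\gamma$ so that $(1+r_0)\gamma<c''$. Then $\varpi u^{-c''}=o(hu^{-r_0})$. Up to $o(hu^{-r_0})$, the second term therefore lies between $\sum_j\Pr(Z_j>(1+\eta)u)$ and $\sum_j\Pr(Z_j>(1-\eta)u)$. Use (A.12) and let $\eta\to0$. ∎

**Proof of Lemma 2.1.** The Mellin transform of $q_k$ is $\sigma_1^zm(z)^{k-1}m_+(z)/z$. For both densities, $m_+$ is a product of gamma functions that decays exponentially on vertical lines, so Mellin inversion applies. The expression for $m$ follows from the substitution $t=\alpha_\pm e^2/\beta$ and the integral representation of $\Psi$. ∎

**Proof of Theorems 3.2 and 3.3.** First, $C_i(r)\to C_i(r_0)$ as $r\downarrow r_0$. To see this, take any sequence $r^{(k)}\downarrow r_0$ and put $u=\exp\Lambda_h'(r^{(k)})$. By Lemma A.3, one can choose $h=h_k\ge k$ so large that $\Pr(X_i>u)/U_{i,h}(u)$ is within $1/k$ of $C_i(r^{(k)})$, and $h\le u^\chi$. The resulting sequence is of type II. By Lemma A.5 the ratio tends to $C_i(r_0)$, which proves the claim.

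To prove uniformity, it suffices to show that every sequence $(h,u)$ in the stated range has a subsequence along which the formula holds. There is a subsequence on which either $r(h,u)\ge r_0+\delta'$ for some $\delta'>0$, or $r(h,u)\to r_0$. In the second case it can be taken of type I or II. Lemmas A.3 and A.5 now prove Theorem 3.3.

For Theorem 3.2, pass to a further subsequence on which $h\ge u^\chi$ or $h\le u^\chi$. In the first case $r(h,u)=r_0$ eventually, and $C_2(r_0)U_{2,h}(u)\sim c_2hu^{-r_0}$ by (A.7) and (A.8). Lemma A.6 gives the result.

In the second case, Lemmas A.3 and A.5 give $\Pr(S_h>u)\sim C_2(r)U_{2,h}(u)$. It remains to check that the Gaussian term, which is at most $\exp(-cu^{3/2})$, is negligible. If $r$ is bounded, the same lemmas show that $\Pr(S_h>u)\ge u^{-C}$. For Gaussian innovations, require all innovations to be positive and the first three to exceed $Cu^{1/3}$. This gives $\Pr(S_h>u)\ge2^{-h}\exp(-Cu^{2/3})$, which suffices since $h\le\sqrt u$. ∎

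**Proof of Corollary 3.4.** If $y$ is bounded below, the sequence is of type I and $r(h,u)\to r_0$. Part (a) follows from (A.7), (A.8) and the continuity of $C_i$ at $r_0$. Part (b) follows from Lemma A.3. ∎

**Proof of Corollary 5.1.** Interchange $\alpha_\pm$ and work with the upper tail. Let $Q^*:=\max(Q^N,Q^P)$. Then $Q^*/\sqrt h\to\infty$ and $\log Q^*=o(h)$. By Theorem 3.2 and Corollary 3.4, $\Pr(S_h>u)\sim\Xi(u)$ for $u\asymp Q^*$.

At $u=(1-\eta)Q^*$, one of the two terms of $\Xi$ is eventually at least $p(1-\eta)^{-r_0}$. At $u=(1+\eta)Q^*$, the Gaussian term is $o(p)$ and the other is at most $p(1+\eta)^{-r_0}$. Hence $Q_{h,p}\sim Q^*$.

Next, $\Pr(S_h>u)\le C\,\Xi(u)$ for all $u\ge\sqrt h$ and large $h$. To see this, fix $r'$ in the interior of $I$. If $\ell\le\Lambda'_h(r')$, the bound follows from Theorem 3.2, because $C_2$ is bounded on $[r_0,r']$ and $\sum_kq_k(u)\le Cu^{-r_0}$ by Lemma A.4. If $\ell>\Lambda_h'(r')$, Markov's inequality and convexity give
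$$
\Pr(S_h>u)\le Ce^{\Lambda_h(r')}u^{-r'}\le Ce^{\Lambda_h(r_0)}u^{-r_0}\le Cu^{-r_0}.
$$

One may therefore integrate the asymptotic formula in
$$
ES_{h,p}=Q_{h,p}+p^{-1}\int_{Q_{h,p}}^\infty\Pr(S_h>u)\,du .
$$
The Gaussian term contributes $O(h/Q_{h,p})=o(Q_{h,p})$. The Pareto term contributes $(1+o(1))\,Q_{h,p}(Q^P/Q_{h,p})^{r_0}/(r_0-1)$.

Finally, $(Q^P/Q^N)^{r_0}\sim c_2h^{1-\kappa}/[p\{2\bar\sigma^2\log(1/p)\}^\kappa]$. This expression is decreasing in $p$ for small $p$, and it tends to $1/a$ when $p=ap_h$ with $a>0$ fixed. The two equivalences follow. ∎
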